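\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{Assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Existence and uniqueness of the double probabilistic representation
for stochastic porous media type equations in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Summary:} Barbu, R\"ockner and Russo represented a porous media
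type equation on the line, with multiplicative noise, by the weighted laws of a
non-linear diffusion in a random environment. For a degenerate non-linearity
$\psi$ they obtained existence only, with $\psi$ Lipschitz and data in $L^2$.
We prove existence and uniqueness, for the diffusion and for the equation, in
every dimension and for every initial probability density. The monotone function
$\psi$ may have jumps, flat parts and any growth at infinity. For $\psi(u)=u^m$
we allow every initial probability measure, in the optimal range $m>(1-2/d)^+$.
The main tool is a Kato inequality for distributional solutions, obtained by
regularizing the $L^1$-norm in $H^{-1}$.

\medskip
\noindent{\bf AMS-classification}: 35R60, 60H15, 60H30, 60H10, 35K65.

\section{Introduction}

Let $d\ge1$ and $T>0$. Our data are a function $\psi:\R_+\to\R_+$ and real
functions $e^0,\dots,e^N$ on $\R^d$, subject to one standing hypothesis.

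\begin{Assumption}\label{A}
$\psi$ is non-decreasing, and $\psi(u)\le Cu^\alpha$ on $[0,1]$ for some
$\alpha\in\,](1-2/d)^+,1]$. The functions $e^i$ are bounded and Lipschitz.
\end{Assumption}

We identify $\psi$ with the graph $\psi(u)=[\psi(u-),\psi(u+)]$, $\psi(0)=\{0\}$,
and write $\psi(u)=\Phi^2(u)u$. Let $W=(W^1,\dots,W^N)$ be a Brownian motion on
$(\Omega,\F,P)$, with completed natural filtration $(\F_t)$ and $\F=\F_T$. Put
$W^0_t=t$ and $\mu(t,\xi)=\sum_{i=0}^Ne^i(\xi)W^i_t$. We study the non-negative
solutions of the It\^o equation
\begin{equation}\label{PME}
dX=\tfrac12\Delta\psi(X)\,dt+X\,\mu(dt,\cdot),\qquad X_0=x_0,
\end{equation}
together with the doubly stochastic non-linear diffusion (DSNLD)
\begin{equation}\label{DSNLD}
Y_t=Y_0+\int_0^t\Phi(X(s,Y_s))\,dB_s,\quad Y_0\sim x_0,\qquad
\int\vp\,X_t\,d\xi=E^{Q^\omega}\big(\vp(Y_t)Z_t\big).
\end{equation}
Here $Q^\omega$ is the law of $Y$ in the frozen environment $\omega$, $B$ is a
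Brownian motion independent of $W$, and the weight is
\begin{equation}\label{Z}
Z_t=\exp\Big(\sum_{i=0}^N\int_0^te^i(Y_s)\,dW^i_s
-\frac12\sum_{i=1}^N\int_0^te^i(Y_s)^2ds\Big).
\end{equation}

Problem \eqref{DSNLD} was introduced by Barbu, R\"ockner and Russo \cite{BRR},
for $d=1$, $\psi(u)\le Cu$ and $e^i\in C_b^2$. For non-degenerate $\Phi$ they
proved existence and uniqueness, provided \eqref{PME} has a unique square
integrable solution. In the degenerate case they proved existence when $\psi$ is
Lipschitz and strictly increasing after some zero, $e^i\in H^1$ and $x_0\in L^2$.
They left the removal of the Lipschitz condition for later work, and did not
obtain uniqueness. We know of no later improvement on \eqref{DSNLD}.

When $\mu=0$, the case $d=1$ with discontinuous $\psi$ is treated in
\cite{BlRR,BRR2}, again without a general uniqueness result for degenerate $\psi$.
Barbu and R\"ockner \cite{BR20} construct such diffusions in $\R^d$ by the
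superposition principle. Uniqueness in law for degenerate $\psi\in C^1$, among
solutions with bounded densities, is proved in \cite{BR23,BLR}, which also allow
drifts. The classical uniqueness theorems for the deterministic equation
\cite{BrC,Pi} likewise assume boundedness, at least for positive times.
For \eqref{PME} itself there is an $H^{-1}$ theory with $\psi$ of polynomial
growth \cite{BRR3,RWX}, a uniqueness theorem for signed $L^2$ solutions with
$d=1$ and $\psi$ Lipschitz \cite{RR}, and an $L^1$ theory of entropy solutions
for regular $\psi$ on the torus \cite{DGG}. For $\psi(u)=u^m$, a noise which is
constant in space can be removed by a change of variables \cite{Lo}.

We prove the following.
\begin{enumerate}
\item For every probability $x_0$, each solution of \eqref{PME} is represented
by exactly one solution of \eqref{DSNLD} (Theorem \ref{T1}).
\item If $x_0$ charges no polar set, which is no restriction when $d=1$, both
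problems have at most one solution. They have exactly one if moreover $x_0$ has
a density or $\psi$ is unbounded (Theorem \ref{T2}).
\item If $\psi(u)=u^m$ with $m>(1-2/d)^+$ and $e^i\in C^2_b$, both problems have
exactly one solution for every probability $x_0$, Dirac masses included
(Theorem \ref{T3}).
\end{enumerate}
Uniqueness holds among all non-negative distributional solutions with bounded
mass. No energy, entropy or $L^\infty$ condition is imposed. To our knowledge,
item 2 is new even for $\mu=0$. It covers for instance
$\psi(u)=u1_{\{u>u_c\}}$, from self-organized criticality. The range in item 3 is
optimal: for $\mu=0$ and $0<m\le1-2/d$ no solution starts from a Dirac mass
\cite{BF}. We do not settle uniqueness in the remaining case, where $d\ge2$,
$x_0$ charges a polar set and item 3 does not apply.

The overall scheme, superposition followed by uniqueness for the linearized
equation, is that of \cite{BR20,BR23}. Section \ref{S2} fixes the notions of
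solution. Section \ref{S3} gives a superposition principle for weighted laws.
Section \ref{S4} shows that every solution has finite energy where the potential
of $x_0$ is bounded. This is what is needed for the Kato inequality of Section
\ref{S5}. Sections \ref{S6} and \ref{S7} contain the main theorems, and the
Appendix constructs approximate solutions.

\section{Preliminaries}\label{S2}

We set $\Omega_T=\Omega\times[0,T]$, $\la\xi\ra=(1+|\xi|^2)^{1/2}$ and
$\varpi(\xi)=\la\xi\ra^{-2}$. The symbol $\iint$ means integration over
$[0,T]\times\R^d$, and $\|\cdot\|_1$ is the $L^1$ or total variation norm.
We write $f^\delta=f*\varrho_\delta$, with $\varrho_\delta$ the standard radial
mollifier of radius $\delta$. The cut-offs $\chi_r=\chi_1(\cdot/r)\in C_c^\infty$
take values in $[0,1]$, equal $1$ for $|\xi|\le r$ and vanish for $|\xi|\ge2r$.
Thus $|\Delta\chi_r|\le C\varpi1_{\{|\xi|\ge r\}}$ for $r\ge1$.

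Let $G>0$ be the kernel of $(1-\Delta)^{-1}$. A finite measure $x\ge0$ is called
{\bf diffuse} if it charges no polar set. Then $G*x<\infty$ $x$-a.e. Measures
with a density are diffuse, and so are all measures when $d=1$.
All random fields are progressively measurable.

For the purpose of approximation we allow an absorption $\lambda\ge0$.

\begin{defi}\label{DSPDE}
Let $x_0\ge0$ be a finite measure. A pair of non-negative fields $(X,\eta)$
solves $(L_\lambda)$ if a.s.\ $X\in L^\infty(0,T;L^1)$ and
$\eta\in L^1(0,T;L^1_{\rm loc})$, and if for $\vp\in C_c^\infty(\R^d)$, a.e.\ on
$\Omega_T$,
\begin{equation}\label{weak}
\la X_t,\vp\ra=\la x_0,\vp\ra+\frac12\int_0^t\la\eta_s,(\Delta-\lambda)\vp\ra ds
+\sum_{i=0}^N\int_0^t\la X_s,e^i\vp\ra\,dW^i_s .
\end{equation}
It solves $(P_\lambda)$ if in addition $\eta\in\psi(X)$ a.e.
A {\bf solution of \eqref{PME}} is a solution of $(P_0)$.
\end{defi}

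\begin{rem}\label{R1}
\begin{enumerate}[i)]
\item The right-hand side of \eqref{weak} provides a vaguely continuous
measure-valued version of $X$. We always use this version.
\item If $\iint(\varpi+\lambda)\eta<\infty$ a.s., then $\vp=\chi_r$, $r\to\infty$,
gives
\[
\|X_t\|_1+\frac\lambda2\int_0^t\|\eta_s\|_1ds
=\|x_0\|_1+\sum_{i=0}^N\int_0^t\la X_s,e^i\ra dW^i_s .
\]
So $X$ is narrowly continuous, $E\|X_t\|_1\le e^{\|e^0\|_\infty t}\|x_0\|_1$, and
$E\sup_t\|X_t\|_1^p\le C_p\|x_0\|_1^p$ for all $p<\infty$.
\item We may take for $\Omega$ the Wiener space. Let $\tau$ be a stopping time.
Under the regular conditional probability given $\F_\tau$, a solution is a.s.\
a solution on $[\tau,T]$ with the deterministic datum $X_\tau$. We call this
{\it restarting at $\tau$}.
\end{enumerate}
\end{rem}

Let $Y$ be the canonical process on $\Omega_1=C([0,T];\R^d)$ and let
$\G_t=\sigma(Y_s,s\le t)\vee\F_t$. To a probability kernel $(Q^\omega)$ we
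associate the measure $Q=Q^\omega(d\omega_1)P(d\omega)$ on $\Omega_1\times\Omega$.

\begin{defi}\label{DSDE}
Let $a\ge0$ be a random field and $x_0$ a probability. We say that $Q$ solves
(DSDE)$(a,x_0)$ if:
\begin{enumerate}[1)]
\item for a.e.\ $\omega$, under $Q^\omega$, $Y_0$ has law $x_0$ and $Y-Y_0$ is a
local martingale with $[Y^k,Y^l]_t=\delta_{kl}\int_0^ta(s,Y_s)ds$;
\item $W$ is a $(\G_t)$-Brownian motion under $Q$.
\end{enumerate}
Its {\bf weighted laws} are given by
$\la\Gamma_t,\vp\ra=E^{Q^\omega}(\vp(Y_t)Z_t)$. A {\bf solution of
\eqref{DSNLD}} is a triple $(X,a,Q)$ such that $Q$ solves (DSDE)$(a,x_0)$,
$\Gamma_t=X_t\,d\xi$ a.e.\ on $\Omega_T$, $aX\in\psi(X)$ a.e., and
$aX\in L^1(0,T;L^1_{\rm loc})$ a.s. Two solutions are identified if they have the
same $X$, $aX$ and $Q$.
\end{defi}

This is the notion of \cite{BRR} written as a martingale problem. Indeed 1) says
that $dY=\sqrt a\,dB$ on an extension of $\Omega_1$, and the integrability of $aX$
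is automatic for bounded $\Phi$. Since $Z>0$, the values of $a$ on $\{X=0\}$ or
on a null set are irrelevant.

\begin{rem}\label{R2}
Assume 2). Then $E^{Q^\omega}=E^Q(\cdot|\F_T)$ maps $\G_t$-measurable variables
to $\F_t$-measurable ones and commutes with square integrable $dW$-integrals.
Moreover, a continuous $(\G_t)$-adapted process $M$ with $M_0=0$ is a local
martingale under a.e.\ $Q^\omega$ if and only if it is a $(\G_t)$-local martingale
with $[M,W]=0$. To see this, we may assume that $M$ is bounded. For necessity,
condition $M_t-M_s$ and $(M_t-M_s)(W_t-W_s)$ on $\G_s\vee\F_T$. For sufficiency,
note that each bounded $(\F_t)$-martingale is a $dW$-integral, so its product
with $M$ is a martingale.
\end{rem}

\section{The doubly stochastic diffusion behind a linear equation}\label{S3}

The first lemma is the It\^o computation of \cite[Section 3]{BRR}, with an extra
potential.

\begin{lemma}\label{Ito}
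Let $Q$ solve (DSDE)$(a,x_0)$, with $\int_0^T\int_Ba\,d\Gamma_s\,ds<\infty$ a.s.\
for every ball $B$. For $g$ bounded and Borel, define $\Gamma^g$ as $\Gamma$, with
the weight $Z^g_t=Z_t\exp(-\int_0^tg(s,Y_s)ds)$. Then $\Gamma^g$ is narrowly
continuous, $\Gamma^g_0=x_0$, and in the sense of distributions
\[
d\Gamma^g=\big(\tfrac12\Delta(a\Gamma^g)-g\Gamma^g\big)dt+\Gamma^g\mu(dt,\cdot).
\]
\end{lemma}

\begin{proof}
Continuity holds because $\sup_tZ_t$ has moments of all orders. For
$\vp\in C_c^\infty(B)$ put $M=\int Z^g\nabla\vp(Y)\cdot dY$. Since $[Y,W]=0$,
\[
\vp(Y_t)Z^g_t=\vp(Y_0)+M_t+\int_0^tZ^g_s\big(\tfrac12a\Delta\vp-g\vp\big)(s,Y_s)ds
+\sum_{i=0}^N\int_0^tZ_s^g(e^i\vp)(Y_s)dW^i_s .
\]
Stop at the $(\F_t)$-stopping time when $\int_0^t\int_Ba\,d\Gamma_sds$ reaches
$n$. All terms other than $M$ are then dominated by an integrable variable, hence
so is $M$. By Remark \ref{R2}, the stopped $M$ has zero $Q^\omega$-expectation.
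Apply $E^{Q^\omega}$ and let $n\to\infty$.
\end{proof}

For the converse we use Trevisan's superposition principle in $\R^\infty$
\cite[Section 7.1]{Tr}, which reads as follows. Let
$\mathcal L_t=\frac12\sum A^{kl}\partial_{kl}+\sum b^k\partial_k$ have Borel
coefficients on $[0,T]\times\R^\infty$, with $A$ symmetric and non-negative. Let
$(\nu_t)$ be a narrowly continuous curve of probabilities solving
$\partial_t\nu=\mathcal L^*\nu$ against smooth cylindrical functions, with each
$A^{kl}$ and $b^k$ in $L^1(\nu_t\,dt)$. Then the martingale problem for
$\mathcal L$ has a solution on $C([0,T];\R^\infty)$ with marginals $\nu_t$.

A superposition principle for conservative SPDEs with random coefficients is due
to Lacker, Shkolnikov and Zhang \cite{LSZ}, whose paper also uses a lift to
$\R^\infty$. Here we must in addition produce the weight $Z$.

\begin{theo}\label{Sup}
Let $x_0$ be a probability and let $(X,aX)$ solve $(L_0)$, with
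$E\iint aX\varpi<\infty$. Then $X$ is the family of weighted laws of a solution of
(DSDE)$(a,x_0)$.
\end{theo}

\begin{proof}
1) {\it A conservative equation.} Let $I^n_t=\int_0^ts^nW_sds$ and
$\mathbf w_t=(W_t,I^0_t,I^1_t,\dots)$. The pair $(t,\mathbf w_t)$ determines
$W_{\cdot\wedge t}$ in a Borel way. So, after a change on a null set, $a$ is a
Borel function of $(t,\xi,\mathbf w_t)$. Put $c=\|e^0\|_\infty$,
$q=c-e^0\in[0,2c]$ and $\pi_t=e^{-ct}E(X_t\otimes\delta_{\mathbf w_t})$. By
\eqref{weak} and the product rule,
$\partial_t\pi=(\mathcal L^0)^*\pi-q\pi$, where
\[
\mathcal L^0_t=\tfrac12a\Delta_\xi+\tfrac12\Delta_W
+\sum_{i=1}^Ne^i(\xi)\partial_{W^i}+\sum_{n\ge0}t^nW\cdot\nabla_{I^n}.
\]
We realize the killing by a real coordinate $\theta$, setting
\[
\nu_t=\pi_t\otimes1_{\{\theta>0\}}e^{-\theta}d\theta
+\Big(\int_0^tq\pi_s\,ds\Big)\otimes\delta_0,\qquad
\mathcal L_t=1_{\{\theta>0\}}(\mathcal L^0_t-q\partial_\theta).
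\]
By Remark \ref{R1} ii), $(\nu_t)$ is a narrowly continuous curve of probabilities.
An integration by parts in $\theta$ gives $\partial_t\nu=\mathcal L^*\nu$.
Replace $\xi$ by $\Psi(\xi)=(\xi/\la\xi\ra,\log\la\xi\ra)$. This is a closed
embedding with a smooth left inverse, and $|\nabla\Psi|^2+|\Delta\Psi|\le C\varpi$.
All coefficients are then integrable, and Trevisan's theorem provides a process
$(Y,\mathbf w,\theta)$ with marginals $\nu_t$.

2) {\it A dominated solution.} Let $\hat Q$ be its law conditioned on the event
$\{\theta_0>2cT\}$, which has probability $e^{-2cT}$. Under $\hat Q$, $Y_0$ has law
$x_0$ and $\theta$ stays positive. Hence $Y-Y_0$ is a local martingale with the
required bracket, and $(W^i-\int e^i(Y)ds)_{i\ge1}$ is a Brownian motion
orthogonal to $Y$. The law of $(Y_t,\mathbf w_t)$ is at most
$e^{2cT}E(X_t\otimes\delta_{\mathbf w_t})$.

Let $\hat Z$ be \eqref{Z} without the term $i=0$, and let
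$Q_0=\hat Z_T^{-1}\hat Q$. By Girsanov's theorem and Remark \ref{R2}, the law of
$(Y,W)$ under $Q_0$ solves (DSDE)$(a,x_0)$. For $A\in\F_t$ and $\vp\ge0$,
\[
E^{Q_0}(1_A\vp(Y_t)Z_t)\le e^{cT}E^{\hat Q}(1_A\vp(Y_t))
\le e^{3cT}E(1_A\la X_t,\vp\ra).
\]
So the weighted laws $\Gamma^{(0)}$ of $Q_0$ satisfy $p\Gamma^{(0)}\le X$, with
$p=\frac12e^{-3cT}$.

3) {\it Exhaustion.} By Lemma \ref{Ito}, $X^{(1)}=(X-p\Gamma^{(0)})/(1-p)$
satisfies the hypotheses of the theorem with the same $a$ and $x_0$. Iterating, we
find solutions $Q_n$ of (DSDE)$(a,x_0)$ with
\[
X=\sum_{n<k}p(1-p)^n\Gamma^{(n)}+(1-p)^kX^{(k)},\qquad
E\|X^{(k)}_t\|_1\le e^{cT}.
\]
The mixture $Q=\sum_np(1-p)^nQ_n$ has the required properties.
\end{proof}

\section{Estimates for the densities}\label{S4}

For $x_0\in H^{-1}$ one expects $X\eta$ to be integrable, as in the duality
estimate of Pierre and Schmitt \cite{PS}. For general $x_0$ we keep this bound on
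the sets where $G*x_0$ is bounded. The idea is to follow the energy of the
balayage of $X$ onto such a set.

\begin{prop}\label{Est}
Let $(X,\eta)$ solve $(P_\lambda)$ with $\|x_0\|_1\le M_0$. If $\lambda>0$, assume
$E\iint\eta<\infty$. Let $U=G*x_0$. For every ball $B$ and every $k>0$, with
$O=B\cap\{U<k\}$,
\begin{gather}
E\iint\eta\,\varpi\le C,\label{E1}\\
E\int_0^T\eta_t\,dt\le C_B(1+U)\quad\text{a.e. on }B,\label{E2}\\
E\int_0^T\Big(\|X_t1_O\|^2_{H^{-1}}+\int_OX_t\eta_t\,d\xi\Big)dt\le C_{B,k}.
\label{E3}
\end{gather}
The constants may depend on $M_0$, but not on $\lambda$, $x_0$ or the solution.
\end{prop}

\begin{proof}
1) {\it Local estimates.} Let $B\subset B'\subset D$ be concentric balls of radii
$R$, $3R$, $4R$, with $R\ge1$. Let $\chi\in C_c^\infty(B')$ be a cut-off at scale
$R$, equal to $1$ on the ball of radius $2R$. Let $K=(-\Delta_D)^{-1}$ be the
Dirichlet Green operator of $D$. If $f\ge0$ is bounded and vanishes off $B$, then
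$Kf$ is harmonic off $\bar B$, and by scaling
\begin{equation}\label{cut}
(\Delta-\lambda)(\chi Kf)\le-f+CR^{-d}\|f\|_1\,1_{{\rm supp}\,\chi}.
\end{equation}
Put $U_D=K(1_{B'}x_0)$ and $O_D=B\cap\{U_D\le k\}$. We claim that for every
stopping time $\tau\le T$, with $C$ independent of $R$ and $k$,
\begin{gather}
E\int_0^\tau\eta\,ds\le C\Big(U_D+R^{-d}E\int_0^\tau\!\!\int_{B'}\eta\Big)
\quad\text{a.e. on }B,\label{L1}\\
E\int_0^\tau\!\Big(\la X1_{O_D},K(X1_{O_D})\ra+\int_{O_D}\!X\eta\Big)ds
\le C\Big(k\,x_0(B')+R^{-d}E\int_0^\tau\!\|X_s\|_1\!\int_{B'}\eta\Big).\label{L2}
\end{gather}
For \eqref{L1}, test the equation with $\chi Kf$, where $0\le f\in C_c^\infty(B)$,
multiply by $e^{-\|e^0\|_\infty t}$ and use \eqref{cut}.

For \eqref{L2}, let $\kappa=n1_{O_D}$, $K_n=(\kappa-\Delta_D)^{-1}$ and
\[
\Pi=K-K_n=K\kappa K_n=K_n\kappa K .
\]
The operator $\Pi$ is bounded and symmetric on $L^2(D)$, and it preserves
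positivity. The maximum principle gives $K_n\kappa\le1$. For small $\delta$ let
$y=\chi X^\delta$. Then $\Pi y=Kf$, where $f=\kappa K_ny\ge0$ vanishes off $B$ and
$\|f\|_1=\la y,K_n\kappa\ra\le\|X\|_1$. Also
$|\chi(e^iX)^\delta|\le\|e^i\|_\infty y$. So It\^o's formula in $L^2(D)$ and
\eqref{cut} give
\[
d\la y,\Pi y\ra\le\Big(-\la\eta^\delta,f\ra+CR^{-d}\|X\|_1\int_{B'}\eta
+C\la y,\Pi y\ra\Big)dt+d(\text{local martingale}).
\]
The Green function is superharmonic, so $Ky_0\le U_D$. Hence
$\Pi y_0\le kK_n\kappa\le k$ and $\la y_0,\Pi y_0\ra\le kx_0(B')$.
As $n\to\infty$ we have
\begin{gather*}
f\ge1_{O_D}\,n(n-\Delta_D)^{-1}y\longrightarrow1_{O_D}y,\\
\la y,\Pi y\ra\ge\la y1_{O_D},\Pi(y1_{O_D})\ra
\ge\la y1_{O_D},K(y1_{O_D})\ra-\tfrac1n\|y\|_\infty\|y\|_1 .
\end{gather*}
Multiply by $e^{-Ct}$ and take expectations. Fatou's lemma, first as
$n\to\infty$ and then as $\delta\to0$, proves \eqref{L2}.

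2) {\it Behaviour at infinity.} For $M\ge M_0\vee1$ let
$\tau_M=\inf\{t:\|X_t\|_1>M\}\wedge T$. Let $\tau$ be the minimum of $\tau_M$ and
of the time when $\int_0^t\int_{|\xi|<1}\eta$ reaches $L$. Put
$V=E\int_0^\tau\eta\,ds$. The integral of $V$ over $\{|\xi|<r\}$ grows at most
polynomially in $r$. For $\lambda>0$ this is assumed. For $\lambda=0$, test the
equation with the radial $\vp_r\in C_c^\infty$ which solves
$\Delta\vp_r=\varrho_r-\varrho_1$. Since $|\vp_r|\le Cr$ for $r\ge1$, we get
$\la V,\varrho_r\ra\le C(L+Mr)$.

Apply step 1) with centre $\xi_0$ and $k=R^2$. We have
$\int_BU_D\le CR^2x_0(B')$, so $|B\setminus O_D|\le CM$. On $O_D$ use
$\eta\le CX^\alpha+X\eta$ and \eqref{L2}. On $B\setminus O_D$ use \eqref{L1}. This
gives
\[
\int_BV\le CE\int_0^\tau\!\!\int_BX^\alpha+CR^2x_0(B')+CMR^{-d}\int_{B'}V .
\]
Integrate in $\xi_0$ against $w(\xi_0)=\varpi(\xi_0/R)e^{-\beta|\xi_0|/R}$,
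$0<\beta\le1$. This weight varies by a bounded factor on each $B'$, so
\[
\la V,w\ra\le CE\int_0^\tau\la X^\alpha,w\ra ds+CR^2M+C_1MR^{-d}\la V,w\ra,
\]
where $C_1\ge1$ and $\la V,w\ra<\infty$. Choose $R^d=2C_1M$. Since
$\alpha>1-2/d$, H\"older's inequality gives
$\la X^\alpha,w\ra\le CM^\alpha R^{d(1-\alpha)}\le CM$. Letting $\beta\to0$ and
$L\to\infty$, we obtain
\begin{equation}\label{M3}
E\int_0^{\tau_M}\la\eta_s,\varpi\ra ds\le CM^3 .
\end{equation}

3) By \eqref{M3}, Remark \ref{R1} ii) applies, so $P(\tau_M<T)\le CM^{-5}$.
Restarting at $\tau_M$ and using \eqref{M3} again,
$E\int_{\tau_M}^{\tau_{2M}}\la\eta_s,\varpi\ra ds\le CM^{-2}$. A sum over dyadic
$M$ gives
\[
E\int_0^T(1+\|X_s\|_1)\la\eta_s,\varpi\ra\,ds\le C .
\]
This contains \eqref{E1}, and it bounds the last terms of \eqref{L1} and
\eqref{L2} for $\tau=T$. Finally $K(\xi,\xi')\le C_BG(\xi-\xi')$ on $D\times D$,
and the reverse bound holds on $B\times B$. So \eqref{E2} and \eqref{E3} follow.
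\end{proof}

\begin{cor}\label{Clo}
Let $(X^n,\eta^n)$ be as in Proposition \ref{Est}, with $\lambda_n\to0$ and
$x_0^n\to x_0$ narrowly. If $X^n\to X$ in $L^1(\Omega_T\times\R^d)$, then a
subsequence of $\eta^n$ converges weakly in each $L^1(\Omega_T\times B)$ to some
$\eta$, and $(X,\eta)$ solves \eqref{PME}.
\end{cor}

\begin{proof}
The potentials $U^n$ are bounded in $L^p$ for some $p>1$. By \eqref{E2}, the
integral of $\eta^n$ over $\Omega_T\times(B\cap\{U^n\ge k\})$ is uniformly small
for large $k$. On the complement we use \eqref{E3} and the fact that
$\eta^n>\psi(l+)$ implies $X^n>l$. Thus $(\eta^n)$ is uniformly integrable on
$\Omega_T\times B$, and we can pass to the limit in \eqref{weak}, using the
moments in Remark \ref{R1} ii). Along a subsequence, the distance from $\eta^n$ to
the closed interval $\psi(X)$ tends to $0$ a.e. Mazur's lemma gives
$\eta\in\psi(X)$.
\end{proof}

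\section{A Kato inequality for a Fokker-Planck type SPDE}\label{S5}

In this section $b$ is a bounded Borel function of $(t,\xi)$ and $z_0$ is a finite
signed measure. The fields $z\in L^2(\Omega_T;L^1(B))$ and
$v,f\in L^1(\Omega_T\times B)$, for all balls $B$, satisfy in the sense of
\eqref{weak}
\begin{equation}\label{FP}
dz=\big(\tfrac12(\Delta-\lambda)v+bz+f\big)dt+\sum_{i=1}^Ne^iz\,dW^i,\qquad
z|_{t=0}=z_0,\qquad zv\ge0 .
\end{equation}
We fix a bounded Borel set $O$, a function $\phi\in H^1(\R^d)$ with
$0\le\phi\le1_O$ a.e., and a finite measure $\sigma\ge0$ with compact support such
that $(\Delta-\lambda)\phi\le\sigma$.

\begin{theo}\label{Kato}
Suppose that $z1_O\in L^2(\Omega_T;H^{-1})$, and that
$|z_t||v_s|\le\Theta_t+\Theta_s$ a.e.\ on $O$, for a.e.\ $(s,t,\omega)$, with
$\Theta\in L^1(\Omega_T\times O)$. Let $V=E\int_0^Tv_s^+ds$. Then for a.e.\ $t$
\[
E\la z_t^+,\phi\ra\le e^{2\|b\|_\infty t}\Big(\|z_0^+\|_1+E\iint f^+\phi
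+\liminf_{\delta\to0}\la\sigma,V^\delta\ra\Big).
\]
\end{theo}

We cannot test \eqref{FP} with $\phi1_{\{z>0\}}$, since $v$ has no regularity. We
replace this function by the solution of a double obstacle problem. Let
\[
\fa(g,h)=\int(\nabla g\cdot\nabla h+\lambda gh)\,d\xi,\qquad
J(g)=\frac\ve2\fa(g,g),\qquad \mathcal C=\{g\in H^1:0\le g\le\phi\},
\]
and define
\[
F(\zeta)=\sup_{g\in\mathcal C}\big(\la\zeta,g\ra-J(g)\big),\qquad
\zeta\in L^1(O)+H^{-1}.
\]
Functions on $O$ are extended by zero. The functional $F$ is a Moreau envelope of
$\la\zeta^+,\phi\ra$ in $H^{-1}$; the use of such envelopes as Lyapunov functions
is classical \cite{Br}. By Poincar\'e's inequality, $\fa$ is coercive on functions
vanishing off $O$. So for $\zeta\in L^1(O)$ the supremum is attained at a unique
$h=h(\zeta)$, and
\begin{equation}\label{VI}
\la\zeta,g-h\ra\le\ve\,\fa(h,g-h),\qquad g\in\mathcal C .
\end{equation}

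\begin{lemma}\label{Var}
Let $\zeta\in L^1(O)$, $h=h(\zeta)$ and $R_\ve(\zeta)=\la\zeta^+,\phi\ra-F(\zeta)$.
\begin{enumerate}[a)]
\item $F$ is $1$-Lipschitz on $L^1(O)$, $\la|\zeta|,h\ra\le2\la\zeta^+,\phi\ra$,
$J(h)\le R_\ve(\zeta)\le\|\zeta\|_1$, and $R_\ve(\zeta)\to0$ as $\ve\to0$.
\item $-\ve^{-1}\zeta^+\le(\Delta-\lambda)h\le\ve^{-1}\zeta^-+\sigma$.
\item If $0\le\rho\in W^{1,\infty}$ and $\kappa\in H^{-1}$, then, with $C$
independent of $\ve$,
\[
F(\rho\zeta+\kappa)\le F(\zeta)+\la(\rho-1)\zeta+\kappa,h\ra
+C\|\rho-1\|^2_{W^{1,\infty}}R_\ve(\zeta)+C\ve^{-1}\|\kappa\|^2_{H^{-1}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $0\le F(\zeta)=\la\zeta,h\ra-J(h)\le\la\zeta^+,\phi\ra-J(h)$ and
$|\zeta|=2\zeta^+-\zeta$. This gives the inequalities. For the limit, use
$g=\phi\theta$, where $0\le\theta\le1$ is smooth and approximates $1_{\{\zeta>0\}}$.

b) This is a Lewy--Stampacchia inequality; we include the proof. Let
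$0\le\vp\in C_c^\infty$. For $0\le u\in H^1$ we have
$\fa(u,u\wedge t\vp)\ge t\int_{\{u>t\vp\}}(\nabla u\cdot\nabla\vp+\lambda u\vp)$.
Hence
\begin{equation}\label{inf}
\fa(u,\vp)\le\liminf_{t\downarrow0}t^{-1}\fa(u,u\wedge t\vp).
\end{equation}
Take $g=h-h\wedge t\vp$ in \eqref{VI} and $u=h$ in \eqref{inf}. We get
$\ve\fa(h,\vp)\le\la\zeta^+,\vp\ra$, which is the lower bound. Next take
$u=\phi-h$ and $g=h+u\wedge t\vp$. Then
\[
\fa(u,u\wedge t\vp)\le t\,\fa(\phi,\vp)-\fa(\phi,(t\vp-u)^+)
+t\ve^{-1}\la\zeta^-,\vp\ra .
\]
Since $0\le(t\vp-u)^+\le t\vp$, mollification gives
$-\fa(\phi,(t\vp-u)^+)\le t\la\sigma,\vp\ra$. By \eqref{inf},
$-\fa(h,\vp)\le\la\sigma+\ve^{-1}\zeta^-,\vp\ra$, which is the upper bound.

c) Let $g\in\mathcal C$ and $u=g-h$. For small $s>0$ we have
$h+s\rho u\in\mathcal C$, so \eqref{VI} gives
$\la\zeta,\rho u\ra\le\ve\fa(h,\rho u)$. Therefore
\[
\la\rho\zeta+\kappa,g\ra-J(g)\le F(\zeta)+\la(\rho-1)\zeta+\kappa,h\ra
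+\ve\fa(h,(\rho-1)u)+\la\kappa,u\ra-\tfrac\ve2\fa(u,u).
\]
Conclude by the inequalities of Poincar\'e and Young, and by a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Kato}]
We discretize time, as in the proof of It\^o's formula in \cite{KR}. This uses the
bound by $\Theta$ only on $O$, which need not have interior points.

1) {\it Partitions.} Take a grid of mesh $\ell$, and let $0=t_0<t_1<\cdots$ consist
of $0$ and the positive grid points. On $[t_j,t_{j+1}[$ put
$\underline z=z_{t_j}$, $\overline z=z_{t_{j+1}}$ and
$\overline\Theta=\Theta_{t_{j+1}}$, where values at times outside $]0,T]$ are
replaced by $0$. By continuity of translations and by averaging over the origin of
the grid, we can choose grids with $\ell\to0$ such that
\begin{equation}\label{grid}
\underline z,\overline z\to z,\quad\overline\Theta\to\Theta
\ \text{ in }L^1(\Omega_T\times O),\qquad
\underline z1_O\to z1_O\ \text{ in }L^2(\Omega_T;H^{-1}).
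\end{equation}
We may also assume that the grid points avoid the exceptional null sets of times.

2) {\it The drift.} Let $0<s<t\le T$ be consecutive grid points. Put
$I=\int_s^tv_rdr$ and $M=\sum_{i=1}^N\int_s^te^iz_r1_O\,dW_r^i\in H^{-1}$. Let
$\zeta$ be a random variable with finitely many values in $L^\infty(O)$, and let
$h=h(\zeta)$. By the definition of $F$,
\[
F(z_t)\le F(z_s+M)+\la z_t-z_s-M,h\ra+2\|z_t-\zeta\|_{L^1(O)} .
\]
As $h$ takes finitely many values, we may test \eqref{FP} on $[s,t]$ with
$h^\delta$, one value at a time. By Lemma \ref{Var} b) and a),
\begin{gather*}
\la I,(\Delta-\lambda)h^\delta\ra\le\ve^{-1}\int_O(\zeta I^\delta)^-
+\int_s^t\la\sigma,(v_r^+)^\delta\ra dr,\\
\la bz_r,h\ra\le\|b\|_\infty\big(\|z_r-\zeta\|_{L^1(O)}+2\la\zeta^+,\phi\ra\big).
\end{gather*}
Let $\delta\to0$. All terms without $v$ converge in $L^1(P)$, because
$h^\delta\to h$ boundedly a.e. Then let $\zeta\to z_t$ in
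$L^1(\Omega\times O;(1+|I|)\,dP\,d\xi)$, which is possible since
$E\int_O|z_t||I|<\infty$. We obtain
\begin{multline}\label{step}
EF(z_t)\le EF(z_s+M)+\liminf_{\delta\to0}E\int_s^t\la\sigma,(v^+_r)^\delta\ra dr\\
+E\int_s^t\Big(\ve^{-1}\!\int_O(z_tv_r)^-
+\|b\|_\infty\big(\|z_r-z_t\|_{L^1(O)}+2\la z_t^+,\phi\ra\big)
+\la f_r^+,\phi\ra\Big)dr .
\end{multline}
On the first interval we use $\la z_0,h^\delta\ra\le\|z_0^+\|_1$. So \eqref{step}
holds there with $z_s$ replaced by $0$ and with $\|z_0^+\|_1$ added on the right.

3) {\it The noise.} Let
$\rho_r=\exp\sum_{i=1}^N\big(e^i(W^i_r-W^i_s)-\frac12(e^i)^2(r-s)\big)$. This field
is independent of $\F_s$, and $E\|\rho_r-1\|^2_{W^{1,\infty}}\le C(r-s)$. We have
\[
z_s1_O+M=\rho_tz_s1_O+\kappa,\qquad
\kappa=\sum_{i=1}^N\int_s^te^i(z_r-\rho_rz_s)1_O\,dW^i_r .
\]
The linear term in Lemma \ref{Var} c) is $\la M,h(z_s)\ra$, which has mean zero.
Lipschitz functions are multipliers of $H^{-1}$, so It\^o's isometry gives
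\[
EF(z_s+M)\le EF(z_s)+CE\int_s^t\Big(R_\ve(z_s)
+\frac1\ve\|(z_r-z_s)1_O\|^2_{H^{-1}}+\frac\ell\ve\|z_s1_O\|^2_{H^{-1}}\Big)dr .
\]

4) Sum over the intervals and let $\ell\to0$, using \eqref{grid}. The function
$(\overline zv)^-$ tends in measure to $(zv)^-=0$ and is dominated by
$\overline\Theta+\Theta$. So it tends to $0$ in $L^1(\Omega_T\times O)$. Call $A$
the bracket in the statement. For a.e.\ $t$ we get
\[
EF(z_t)\le A+2\|b\|_\infty\int_0^tE\la z_r^+,\phi\ra dr+C\int_0^TER_\ve(z_r)\,dr .
\]
Let $\ve\to0$ along a sequence. Lemma \ref{Var} a) and Gronwall's lemma conclude
the proof.
\end{proof}

We now remove the set where the potential is large.

\begin{cor}\label{K2}
Let $\pi$ be diffuse and $U=G*\pi$. Let $(X,\eta)$ and $(X',\eta')$ take values in
the graph of $\psi$ and satisfy \eqref{E2} and \eqref{E3} with this $U$. If
\eqref{FP} holds with $|z|\le X\vee X'$ and $|v|\le\eta\vee\eta'$, then for all $r$
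and a.e.\ $t$
\[
E\la z_t^+,\chi_r\ra\le e^{2\|b\|_\infty t}\Big(\|z_0^+\|_1
+E\iint\big(f^+\chi_r+v^+|\Delta\chi_r|\big)\Big).
\]
\end{cor}

\begin{proof}
Let $p=1\wedge(U/k)$. As a minimum of two supersolutions of $1-\Delta$, it is the
potential $G*\nu$ of a measure $\nu\ge0$ of mass $\int p\,d\xi$. Since
$\int p\,d\nu<\infty$, we have $p\in H^1$. Take $\phi=\chi_r(1-p)$,
$O=\{|\xi|<2r\}\cap\{U<k\}$ and
\[
\sigma=|\Delta\chi_r|+\sigma_k,\qquad
\sigma_k=2|\nabla\chi_r||\nabla p|+\chi_r\nu .
\]
Any two points $(u,w)$, $(u',w')$ of the graph satisfy $uw'\le uw+u'w'$. So by
\eqref{E3} and the positivity of $G$, Theorem \ref{Kato} applies with
$\Theta=X\eta+X'\eta'$.

We have $G^\delta\le2G$ for small $\delta$. Hence \eqref{E2} gives
$V^\delta\le C(1+U)$ everywhere on the support of $\chi_r$. As $k\to\infty$,
\[
\int(1+U)\,d\nu=\int p\,d\xi+\int p\,d\pi\to0,\qquad
\int(1+U)|\nabla p|\,d\xi=\int_{\{U<k\}}\frac{1+U}k|\nabla U|\,d\xi\to0,
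\]
because $U<\infty$ $\pi$-a.e.\ and $U,\nabla U\in L^1$. So the contribution of
$\sigma_k$ vanishes in the limit, while $\phi\uparrow\chi_r$ a.e.
\end{proof}

\section{The case of a general non-linearity}\label{S6}

\begin{theo}\label{T1}
Let $x_0$ be any probability on $\R^d$. Then $(X,a,Q)\mapsto(X,aX)$ is a bijection
from the solutions of \eqref{DSNLD} onto the solutions of \eqref{PME}.
\end{theo}

\begin{proof}
The map is well defined by Lemma \ref{Ito}. If $(X,\eta)$ solves \eqref{PME}, then
$\eta=aX$ with $a=1_{\{X>0\}}\eta/X$. By \eqref{E1} and Theorem \ref{Sup}, the map
is onto.

Let $Q$ and $Q'$ correspond to the same $(X,\eta)$. Let $g\ge0$ be continuous with
compact support in $]0,T]\times\R^d$. Choose $s>0$ such that $g=0$ on $[0,s]$ and
$X_s\in L^1$ a.s. The measures $\Gamma^g$ and $\Gamma'^g$ of Lemma \ref{Ito} lie
between $0$ and $X$, and they equal $X_s$ at time $s$. Restart at $s$ and apply
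Corollary \ref{K2} with
\[
\pi=X_s,\qquad z=\pm(\Gamma^g-\Gamma'^g),\qquad v=az,\qquad b=e^0-g,\qquad f=0 .
\]
Letting $r\to\infty$ and using \eqref{E1}, we get $z=0$. By continuity
$\Gamma^g_T=\Gamma'^g_T$.

So the finite measures $Z_TQ$ and $Z'_TQ'$ agree on all functions
$1_A\exp(-\int_0^Tg(t,Y_t)dt)$ with $A\in\F$. These functions form a multiplicative
class which generates $\G_T$. Hence $Z_TQ=Z_T'Q'$, and in particular $Q$ and $Q'$
are equivalent. The stochastic integrals in \eqref{Z} are limits in probability of
the same Riemann sums under both measures. Thus $Z_T=Z'_T$ and $Q=Q'$.
\end{proof}

\begin{theo}\label{T2}
Let $x_0$ and $x_0'$ be diffuse.
\begin{enumerate}[i)]
\item Any two solutions of \eqref{PME} with these data satisfy
\begin{equation}\label{contr}
E\|(X_t-X'_t)^+\|_1\le e^{2\|e^0\|_\infty t}\|(x_0-x_0')^+\|_1,\qquad t\in[0,T].
\end{equation}
There is at most one solution $(X,\eta)$ with datum $x_0$.
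\item A solution exists if $x_0\in L^1$ or if $\psi$ is unbounded. For every $t>0$,
$X_t$ then has a density a.s.
\item If $x_0$ is a probability, \eqref{DSNLD} has at most one solution. It has
exactly one in the two cases of ii).
\end{enumerate}
\end{theo}

\begin{proof}
i) Apply Corollary \ref{K2} with $\pi=x_0+x_0'$, $z=X-X'$ and $v=\eta-\eta'$, and
let $r\to\infty$ using \eqref{E1}. This gives \eqref{contr} for a.e.\ $t$, and then
for all $t$ by lower semicontinuity. If $x_0=x_0'$, then $X=X'$, so $\Delta v_t=0$
a.e.\ on $\Omega_T$. By \eqref{E1}, $v_t$ is tempered, hence a polynomial. But
$|v_t|\le CX_t^\alpha$ on $\{X_t<1\}$, so each set $\{|v_t|>\ve\}$ has finite
measure. Therefore $v=0$.

ii) Let $x_0^n=x_0\wedge n$ if $x_0\in L^1$, and $x_0^n=1_{\{G*x_0\le n\}}x_0$
otherwise. In both cases $x_0^n\in H^{-1}$ and $x_0^n\uparrow x_0$. Proposition
\ref{App} provides solutions $(X^n,\eta^n)$ of $(P_{\lambda_n})$, $\lambda_n=1/n$,
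with these data. The difference $z=X^n-X^{n+1}$ satisfies \eqref{FP} with
\[
\lambda=\lambda_{n+1},\qquad v=\eta^n-\eta^{n+1},\qquad
f=-\tfrac12(\lambda_n-\lambda_{n+1})\eta^n\le0 .
\]
As in i), $X^n\le X^{n+1}$. The expected masses are bounded, so $X^n$ converges in
$L^1(\Omega_T\times\R^d)$. By Corollary \ref{Clo}, the limit $X$ solves \eqref{PME}.

Fix $t>0$ and suppose $x_0\in L^1$. Then a.s.\ $X_t^n\in L^2$ and $X^n_t\le X_t$.
By \eqref{weak}, $E\la X_t-X^n_t,\vp\ra\to0$ for all $\vp\in C_c^\infty$. So
$X_t=\sup_nX^n_t$ has a density. For general $x_0$, restart at a time $s<t$ at
which $X_s\in L^1$ a.s., and use i).

iii) This follows from i), ii) and Theorem \ref{T1}.
\end{proof}

\section{The case of a power, with arbitrary initial law}\label{S7}

\begin{theo}\label{T3}
Let $\psi(u)=u^m$ with $m>(1-2/d)^+$, and let $e^i\in C_b^2$, $0\le i\le N$. For
every probability $x_0$ on $\R^d$, each of the problems \eqref{PME} and
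\eqref{DSNLD} has exactly one solution.
\end{theo}

By Theorem \ref{T1} it suffices to treat one of the two problems. If $m=1$, then
\eqref{DSNLD} says that $Y$ is a Brownian motion independent of $W$, and we are
done. So let $m\ne1$.

We use the following classical facts, see \cite{Pi,DK,V1,V2} and, for the last
bound, \cite{BC}. For each finite measure $x\ge0$, the equation
$\partial_tu=\frac12\Delta u^m$ has exactly one non-negative solution $u_t=S_tx$
which belongs to $C(]0,\infty[;L^1)$, is bounded away from $t=0$, and tends
narrowly to $x$ as $t\to0$. It conserves mass, $\Delta u^m$ is a function, and for
$\|x\|_1\le2$
\[
\|u_t\|_\infty\le Ct^{-d/(d(m-1)+2)},\qquad\|\Delta u_t^m\|_1\le C/t .
\]
By H\"older's inequality and interior elliptic estimates, there is then
$\gamma\in\,]0,\frac12]$ such that for all balls $B$ and a.e.\ $t\le T$
\begin{equation}\label{det}
\int_Bu_t^m\le C_Bt^{\gamma-1},\qquad\int_B|\nabla u^m_t|\le C_B/t .
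\end{equation}
Moreover $S_{t_n}x_n\to S_tx$ in $L^1$ if $x_n\to x$ narrowly and $t_n\to t>0$.
Indeed, the above bounds give local compactness, the equation tested with $\chi_r$
gives tightness, and uniqueness identifies the limit.

The next lemma shows that the noise has little effect for small times, however
concentrated the datum is. It uses the rescaling transformation, as in \cite{BR11}.

\begin{lemma}\label{Short}
Let $X$ solve \eqref{PME} with datum $x\in L^1$, $\|x\|_1\le2$. Then
\[
E\|X_t-S_tx\|_1\le C_rt^\gamma+2\la x,1-\chi_r\ra,\qquad t\in[0,T],\ r\ge1,
\]
where $C_r$ does not depend on $x$.
\end{lemma}

\begin{proof}
Let $u_t=S_tx$, $\rho_t=\exp(\mu(t,\cdot)-\frac t2\sum_{i\ge1}(e^i)^2)$ and
$X'=\rho u$. Then
\[
dX'=\big(\tfrac12\Delta X'^m+f\big)dt+X'\mu(dt,\cdot),\qquad
2f=(\rho-\rho^m)\Delta u^m-2\nabla\rho^m\cdot\nabla u^m-u^m\Delta\rho^m .
\]
Since $E\|\rho_t-1\|_{C_b^2}+E\|\rho^m_t-1\|_{C_b^2}\le C\sqrt t$, we have
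$E\int_B|f_t|\le C_Bt^{-1/2}$. The pair $(u,u^m)$ satisfies \eqref{E2} and
\eqref{E3}, by Proposition \ref{Est} with $\mu=0$. So does $(X',X'^m)$, because
$\sup\rho$ has moments of all orders. Apply Corollary \ref{K2} on $[0,t]$ to
$z=X'-X$, for which $v^+\le\rho^mu^m$. By \eqref{det} and lower semicontinuity at
the end point,
\[
E\la(u_t-X_t)^+,\chi_r\ra\le E\la z_t^+,\chi_r\ra+C\sqrt t\le C_rt^\gamma .
\]
Conservation of mass and \eqref{det} give
$\la u_t,1-\chi_r\ra\le\la x,1-\chi_r\ra+C_rt^\gamma$. Finally
$\|X_t-u_t\|_1=2\|(u_t-X_t)^+\|_1+\|X_t\|_1-\|x\|_1$, and
$E\|X_t\|_1-\|x\|_1\le Ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\ve(t)=\inf_r(C_rt^\gamma+2\la x_0,1-\chi_r\ra)$. Then $\ve(t)\to0$ as $t\to0$.

{\it Uniqueness.} Let $X$ be a solution. Restart at a time $s<t$ at which
$X_s\in L^1$ a.s. By Lemma \ref{Short},
\[
E\big(1_{\{\|X_s\|_1\le2\}}\|X_t-S_{t-s}X_s\|_1\big)
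\le C_rt^\gamma+2E\la X_s,1-\chi_r\ra .
\]
As $s\to0$, $X_s\to x_0$ narrowly a.s. Fatou's lemma gives
$E\|X_t-S_tx_0\|_1\le\ve(t)$. Let $X'$ be a second solution. Restart both at a time
$t$ at which they have densities. By \eqref{contr},
$E\|X_{t'}-X'_{t'}\|_1\le C\ve(t)$ for all $t'\ge t$. Letting $t\to0$ gives $X=X'$.

{\it Existence.} Let $X^n$ be the solution given by Theorem \ref{T2} for the datum
$x_0*\varrho_{1/n}$. By Lemma \ref{Short},
$\limsup_nE\|X^n_t-S_tx_0\|_1\le\ve(t)$. By \eqref{contr} again,
$\limsup_{n,k}E\|X^n_{t'}-X^k_{t'}\|_1\le C\ve(t)$ whenever $0<t\le t'$. Hence
$(X^n)$ is a Cauchy sequence in $L^1(\Omega_T\times\R^d)$. Its limit is a solution
by Corollary \ref{Clo}.
\end{proof}

\appendix
\section{Existence for the equation with absorption}

We adapt the convex duality argument used for bounded domains in \cite{BDR}.

\begin{prop}\label{App}
Let $\lambda>0$ and let $x_0\in H^{-1}$ be a finite non-negative measure. Suppose
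that $x_0\in L^2$ or that $\psi$ is unbounded. Then $(P_\lambda)$ has a solution
with $E\iint\eta<\infty$. If $x_0\in L^2$, then $\sup_tE\|X_t\|^2_{L^2}<\infty$.
\end{prop}

\begin{proof}
1) {\it Approximation.} Let $L=\lambda-\Delta$, and equip $H^{-1}$ with the scalar
product $(z,z')=\la z,L^{-1}z'\ra$ and its norm $|\cdot|$. Extend $\psi$ to an odd
graph. Let $\psi_n(u)$ be its Yosida approximation of index $1/n$, plus $u/n$. By
the variational theory \cite{KR} in the triple $L^2\subset H^{-1}\subset H^{-2}$,
the equation
\[
dX_n=-\tfrac12L\eta_n\,dt+X_n\,\mu(dt,\cdot),\qquad\eta_n=\psi_n(X_n),
\qquad X_n(0)=x_0,
\]
has a solution in $L^2(\Omega_T;L^2)$.

Let $\vp=e^{-\beta\la\xi\ra}$ with $0<\beta^2\le\lambda/2$, so that
$L\vp\ge\lambda\vp/2$. Apply Theorem \ref{Kato} with $z=-X_n$, $v=-\eta_n$,
$\Theta=z^2+v^2$, $\phi=\chi_r\vp$ and $\sigma=C\vp1_{\{r\le|\xi|\le2r\}}$. Letting
$r\to\infty$ gives $X_n\ge0$. Testing with $\vp$ and letting $\beta\to0$ gives
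\begin{equation}\label{mass}
E\sup_t\|X_n(t)\|_1^2+E\iint\eta_n\le C .
\end{equation}
If $x_0\in L^2$, apply It\^o's formula to $\la X_n,H_\delta X_n\ra$, where
$H_\delta=(1-\delta\Delta)^{-1}$. This is a symmetric Markov operator, and
$LH_\delta=\lambda H_\delta+(1-H_\delta)/\delta$. So
$\la\eta_n,LH_\delta X_n\ra\ge0$ by monotonicity. Letting $\delta\to0$ and using
Gronwall's lemma, we get $\sup_{n,t}E\|X_n(t)\|^2_{L^2}<\infty$.

2) {\it Compactness.} Choose $c$ such that
$q(z)=c|z|^2-2(z,e^0z)-\sum_{i\ge1}|e^iz|^2\ge0$, and let $\theta_t=(T-t)e^{-ct}$.
It\^o's formula gives $E\iint X_n\eta_n\le C$ and
\begin{equation}\label{energy}
\mathcal N(X_n)+E\iint\theta X_n\eta_n=T|x_0|^2,\qquad
\mathcal N(z)=E\int_0^T\big(e^{-ct}|z_t|^2+\theta_tq(z_t)\big)dt .
\end{equation}
Let $\tilde X_n=(1+\psi/n)^{-1}X_n$ and
$\tilde\eta_n=n(X_n-\tilde X_n)\in\psi(\tilde X_n)$. The squares of
$X_n-\tilde X_n=\tilde\eta_n/n$ and of $\eta_n-\tilde\eta_n=X_n/n$ are at most
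$X_n\eta_n/n$. So both differences tend to $0$ in $L^2$. The bound on
$\tilde X_n\tilde\eta_n\le X_n\eta_n$ makes $(\tilde\eta_n)$ uniformly integrable.
It does the same for $(\tilde X_n)$ when $\psi$ is unbounded; otherwise we use the
$L^2$ bound.

Along a subsequence, $X_n\to X$ and $\eta_n\to\eta$ weakly in each
$L^1(\Omega_T\times B)$, and $X_n\to X$ weakly in $L^2(\Omega_T;H^{-1})$. The limit
solves $(L_\lambda)$. It inherits \eqref{mass} and the $L^2$ bound by lower
semicontinuity.

3) {\it Identification of $\eta$.} Let $j(u)=\int_0^u\psi$ and let $j^*$ be its
convex conjugate. By weak lower semicontinuity, $j(X)+j^*(\eta)$ is integrable, and
by \eqref{energy}
\[
E\iint\theta\big(j(X)+j^*(\eta)\big)\le\liminf_nE\iint\theta\tilde X_n\tilde\eta_n
\le T|x_0|^2-\mathcal N(X).
\]
It\^o's formula for $\theta|X^\delta|^2$ shows that the right-hand side equals
$\lim_{\delta\to0}E\iint\theta X^\delta\eta^\delta$. By the inequalities of Young
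and Jensen, $0\le X^\delta\eta^\delta\le(j(X)+j^*(\eta))^\delta$, and this majorant
converges in $L^1$. So the limit is $E\iint\theta X\eta$. Hence
$j(X)+j^*(\eta)=X\eta$ a.e., that is, $\eta\in\psi(X)$.
\end{proof}

\end{document}
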